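\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ep}{\epsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Half-Supersymmetric Solutions in Five-Dimensional Supergravity with Vector Multiplets and Hypermultiplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the local form of all half-supersymmetric solutions, null as well as timelike, of $N=2$, $D=5$ supergravity with any number of vector multiplets and hypermultiplets and any abelian or non-abelian gauging. No spacetime symmetry is assumed, and the scalar manifolds are arbitrary. Besides solutions of ungauged type, on which all moment maps vanish, there are three classes: flows foliated by a four-dimensional Lie group, fibrations over a surface carrying a vortex, and $AdS_4$-sliced domain walls. For each of the three we give the metric and gauge fields, with necessary and sufficient conditions on the remaining data. For abelian gaugings without hypermultiplets, the ten known classes reduce to two closed formulae.
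\end{abstract}

\section{Introduction}

Five-dimensional backgrounds with four supersymmetries are used throughout holography. They describe renormalization group flows, interfaces, wrapped branes and the horizons of supersymmetric black holes. Most truncations of string theory in which these are studied contain hypermultiplets, but the backgrounds have been classified only when hypermultiplets are absent and the gauging is abelian. In that theory Gutowski and Sabra found six classes with a timelike Killing spinor \cite{GS}, which they later simplified \cite{GSiso}. Grover, Gutowski and Sabra found four classes with a basis of null Killing spinors \cite{GGS}. Here we allow arbitrary hypermultiplets and arbitrary gaugings, and we treat the null and timelike cases together.

The conditions for a single Killing spinor were obtained in \cite{GGHPR,GG} for the minimal theories, in \cite{GR,GS05} with vector multiplets, and by Bellor\'in and Ort\'in \cite{BO} for the theory considered here (see also \cite{Bel}). Half-supersymmetric solutions of the gauged theory with hyperscalars have, to our knowledge, been studied only within ans\"atze. Examples are flat domain walls \cite{CDKV}, curved domain walls \cite{CDL,BC}, spherically symmetric solutions and AdS bubbles \cite{CCZ,CLP,LLPV}, and spindles \cite{AGRR}. Without hypermultiplets, near-horizon geometries with two rotational symmetries were found in \cite{KL}, and the second symmetry has recently been derived from supersymmetry \cite{Kay}. We prove that a short list, given in Section 7, exhausts the possibilities. The most general flow in the list is described by one metric containing two constant Lorentz four-vectors. We also show that more than four supersymmetries imply eight locally, extending \cite{preon} to the general theory. All of our results are local, and tensor multiplets are not included.

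With hypermultiplets the Killing spinor equations are only real-linear, so Killing spinors need not come in pairs as they do in \cite{GS,GGS}. Our first step is to prove that four Killing spinors nevertheless span a complex plane at each point. The dimension count used for this is related to the homogeneity theorem of \cite{FH}. We then use the bilinears of a basis of this plane as a spacetime frame, and fix the graviphoton by requiring that the spinorial Lie derivative \cite{Fig} preserve the Killing spinors. A closure argument of this kind was applied to one Killing vector in \cite{GS}. The Lie groups which emerge also occur in six-dimensional backgrounds with four supersymmetries \cite{AP} and in rigid four-dimensional supersymmetry \cite{FS}.

Section 2 sets out the theory. Section 3 describes spinors in terms of quaternions and finds the canonical form of four Killing spinors. Section 4 solves the algebraic Killing spinor equations and separates the cases, which are integrated in Sections 5 and 6. Section 7 lists the solutions and identifies the null ones. Appendix A treats the field equations and the propagation of constraints, and Appendix B derives the linear system used in Section 5.

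\section{$N=2$, $D=5$ Supergravity}

We use the theory of \cite{CD,Berg} in the form given in \cite{BO}, rescaled to match \cite{GGS}.\footnote{The quantities $h^I$, $C_{IJK}$, $A^I$, $gP_I$, $gk_I$ of \cite{BO} are our $X^I$, $C_{IJK}/6$, $-\sqrt3A^I$, $\sqrt3P_I$, $-k_I/\sqrt3$. Their hyperscalar metric is six times ours.} The signature is $(+,-,-,-,-)$. The vector multiplet scalars obey
\begin{equation}
X_IX^I=1,\qquad X_I=\tfrac16C_{IJK}X^JX^K .
\end{equation}
The matrix $Q_{IJ}=\frac92X_IX_J-\frac12C_{IJK}X^K$ is positive definite, with inverse $Q^{IJ}$, and
\begin{equation}\label{vsg}
Q_{IJ}X^J=\tfrac32X_I,\qquad Q_{IJ}\,DX^J=-\tfrac32DX_I .
\end{equation}
The gauge group preserves $C_{IJK}$, and
\begin{equation}
F^I=dA^I+\tfrac12c_{JK}{}^IA^J\wedge A^K,\qquad DX^I=dX^I+c_{JK}{}^IA^JX^K .
\end{equation}

The hyperscalars $q$ take values in a quaternionic K\"ahler manifold. In an orthonormal quaternionic frame, a tangent vector is a row $w\in\bH^{n_H}$, and the complex structures act by left multiplication. We write $w\bar w'=\sum_\alpha w^\alpha\bar w'^\alpha$. The gauge group acts through Killing vectors $k_I$ with moment maps $P_I\in\Im\bH$. If $\omega$ is the pull-back of the $SU(2)$ connection, then
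\begin{equation}
\begin{gathered}
Dq=dq+A^Ik_I,\qquad B=\omega-\tfrac32A^IP_I,\\
DP_I=dP_I-[B,P_I]-c_{JI}{}^KA^JP_K .
\end{gathered}
\end{equation}
The curvature, moment map and equivariance relations say that, for every field configuration,
\begin{equation}\label{qk}
\cF\equiv dB-B\wedge B=\tfrac34Dq\wedge D\bar q-\tfrac32F^IP_I,\qquad DP_I=\Im(k_ID\bar q).
\end{equation}
When $n_H=0$ the $P_I$ are Fayet--Iliopoulos constants. We abbreviate
\begin{equation}
\begin{gathered}
H=X_IF^I,\qquad G^I=F^I-X^IH,\qquad k=X^Ik_I,\\
P=X^IP_I,\qquad \Pi^I=X^IP-\tfrac32Q^{IJ}P_J .
\end{gathered}
\end{equation}
Up to the Chern--Simons term, the bosonic Lagrangian is
\begin{equation}
\begin{split}
&\big({-R}+18|P|^2-9Q^{IJ}P_I\bar P_J-3|k|^2\big)\star1\\
&\qquad+Q_{IJ}\big(DX^I\wedge\star DX^J-F^I\wedge\star F^J\big)+3Dq\wedge\star D\bar q .
\end{split}
\end{equation}

A symplectic Majorana spinor is a column $\ep\in\bH^2$. Gamma matrices act on the left and $SU(2)$ on the right, so that $D\ep=\nabla\ep+\ep B$. With $\cH=\frac1{16}H_{\mu\nu}\gamma^{\mu\nu}$, the gravitino, gaugino and hyperino equations are
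\begin{align}
\cD_\mu\ep\equiv D_\mu\ep+(3\cH\gamma_\mu-\gamma_\mu\cH)\ep+\tfrac12\gamma_\mu\ep P&=0,\label{grav}\\
\big(2D_\mu X^I\gamma^\mu-G^I_{\mu\nu}\gamma^{\mu\nu}\big)\ep+4\ep\,\Pi^I&=0,\label{gaug}\\
\gamma^\mu\ep\,D_\mu q-\ep\,k&=0.\label{hyp}
\end{align}
The theory of \cite{GS,GGS} has $n_H=0$, $c_{IJ}{}^K=0$ and $P_I=i\chi V_I$.

Let $N$ be the real dimension of the space of germs of Killing spinors at a point. It is lower semicontinuous, and hence locally constant on a dense open set. We work in small connected neighbourhoods in this set, and call a solution half-supersymmetric if $N=4$. When we distinguish cases according to whether a quantity vanishes, we assume that it vanishes either nowhere or identically. This again discards only a nowhere dense set.

\section{Spinors in Five Dimensions}

With $(e_1,e_2,e_3)=(i,j,ij)$, take
\begin{equation}
\gamma_0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
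\gamma_r=\begin{pmatrix}e_r&0\\0&-e_r\end{pmatrix},\qquad
\gamma_4=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation}
and $\bar\ep=\ep^\dagger\gamma_0$. We write $\Tr$ for the real part of the trace, which is cyclic. The matrices $1,\gamma_\mu,\gamma_{\mu\nu}$ form a $\Tr$-orthogonal basis of the $2\times2$ quaternionic matrices.

The real bilinears $f=\bar\ep\ep$ and $K_\mu=\bar\ep\gamma_\mu\ep$ satisfy
\begin{equation}\label{fierz}
\ep\bar\ep=\tfrac12(f+K_\mu\gamma^\mu),\qquad K_\mu\gamma^\mu\ep=f\ep .
\end{equation}
Thus $\ep\ep^\dagger$ corresponds linearly to the pair $(K,f)$, which is a null vector of $\bR^{1,5}$ with quadratic form $K^2-f^2$. A spinor is null if $f=0$ and timelike otherwise. For a Killing spinor, $K$ is a Killing vector and \cite[Section 3]{BO}
\begin{equation}\label{bil}
\iota_KH=-df,\qquad \iota_KG^I=-fDX^I,\qquad \iota_KDX^I=0,\qquad \iota_KDq=fk .
\end{equation}

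\subsection{Four Killing Spinors}

Suppose that $N\geq4$. Let $W\subset\bH^2$ be the $N$-dimensional real space of values of the Killing spinors at a point, and let $\cV$ be the real span of the matrices $\ep\ep^\dagger$ with $\ep\in W$. One possibility is that $W$ is a quaternionic line $\ep\bH$.

Otherwise $W$ contains two spinors independent over $\bH$. For the purpose of counting dimensions, use $GL(2,\bH)$ to take them to be $(1,0)^T$ and $(0,1)^T$. Then $\cV$ contains the real diagonal matrices. The upper right entries of elements of $\cV$ therefore form a space $E\subset\bH$ of dimension $\dim\cV-2$. Polarizing $\ep\ep^\dagger$ against the two chosen spinors shows that $x,\bar y\in E$ for every $(x,y)^T\in W$. Hence
\begin{equation}
1\in E,\qquad W\subset E\oplus\bar E .
\end{equation}
If $\dim\cV\leq4$, this forces $N=4$ and $W=E\oplus E$, where $E=\bR+\bR\cJ$ for a unit imaginary quaternion $\cJ$. So $W\cJ=W$.

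Suppose instead that $\dim\cV\geq5$, which is an open condition. By \eqref{bil}, the antisymmetric form
\begin{equation}
\big((K,f),(K',f')\big)\mapsto G^I(K,K')+f\,\iota_{K'}DX^I-f'\,\iota_KDX^I
\end{equation}
on $\bR^{1,5}$ has $\cV$ in its kernel. Its rank is even, so it vanishes. Thus $G^I=DX^I=0$, and \eqref{gaug} gives $\Pi^I=0$, that is, $P_I=X_IP$.

The last relation in \eqref{bil} shows that either $Dq=k=0$, or $(D_\mu q,k)=(t_\mu,t_5)\,w$ where $(t_\mu,t_5)$ is a real normal to $\cV$. This normal is not null, because $\cV$ contains two independent null vectors. So $t_\mu\gamma^\mu-t_5$ is invertible and \eqref{hyp} gives $w=0$. In either case $Dq=k=0$ and $DP=0$, and the equations reduce to those of minimal supergravity.

If $P=0$ then $\cF=0$, and in a frame with $B=0$ the Killing spinors form a quaternionic vector space. If $P\neq0$, then $\ep P$ is Killing whenever $\ep$ is. In both cases $W$ is complex. A complex plane has $\dim\cV\leq4$, so $N\neq4$. The value $N=6$ would give a solution of the minimal gauged theory with six Killing spinors, and such a solution is locally $AdS_5$ with $H=0$ \cite{preon}. Therefore $N=8$.

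We conclude that $N>4$ implies $N=8$, and that for $N=4$ the space $W$ is either a quaternionic line, or a complex plane which spans $\bH^2$ over $\bH$. In the latter case $\cJ$ is unique up to sign, and so can be chosen smoothly.

\subsection{The Adapted Basis}

Suppose that $W$ is not a quaternionic line, and choose an $SU(2)$ frame with $\cJ=i$. Let $\cE\in GL(2,\bH)$ have a complex basis of $W$ as its columns, so that $W=\cE\bC^2$ and $\bH^2=W\oplus Wj$. Decompose the bilinears as
\begin{equation}
Y\equiv\bar\cE\cE=h+\Omega\,\Xi,\qquad
\cK\equiv\bar\cE\gamma_\mu\cE\,dx^\mu=U+Z\,\Xi,\qquad
\Xi=\begin{pmatrix}0&j\\-j&0\end{pmatrix}.
\end{equation}
Here $h$ and $U_\mu$ are complex Hermitian matrices, and $\Omega$ and $Z_\mu$ are complex numbers.

For quaternionic Hermitian matrices put $\tilde x=\Tr x-x$, and define $x\cdot y$ by $x\tilde y+y\tilde x=2x\cdot y$. This inner product has signature $(1,5)$, and the complex Hermitian matrices form a subspace $\bR^{1,3}$ orthogonal to $\bC\,\Xi$. We have $\Xi^2=1$, $\Xi i=-i\Xi$, and $\Xi x=\tilde x\,\Xi$ for $x\in\bR^{1,3}$. For $x,y,z\in\bR^{1,3}$,
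\begin{equation}\label{triple}
x\tilde yz=(x\cdot y)z+(y\cdot z)x-(x\cdot z)y-i[x,y,z],
\end{equation}
where $t\cdot[x,y,z]$ is the volume form of $\bR^{1,3}$. For one-forms, $[x,U,U]$ means $[x,U_\mu,U_\nu]\,dx^\mu\wedge dx^\nu$.

As $Y$ is indefinite,
\begin{equation}
\Delta\equiv-Y\cdot Y=|\Omega|^2-h\cdot h>0,\qquad Y^{-1}=-\tilde Y/\Delta .
\end{equation}
The matrices $\cE^{-1}\gamma_\mu\cE=Y^{-1}\cK_\mu$ are traceless and obey the Clifford algebra. This gives $Y\cdot\cK=0$ and $\cK_\mu\cdot\cK_\nu=\Delta g_{\mu\nu}$, or
\begin{equation}\label{metric}
\bar\Omega Z=h\cdot U-i\sigma,\qquad ds^2=\Delta^{-1}\big(U\cdot U-|Z|^2\big),
\end{equation}
for a real one-form $\sigma$. We also set $\nu=\frac i2Z\wedge\bar Z$. The complex part of $Y^{-1}\cK$ is $(\Omega\bar Z-\tilde hU)/\Delta$, and
\begin{equation}\label{KK}
\Delta\,Y^{-1}\cK\wedge Y^{-1}\cK=\tilde\cK\wedge\cK=\tilde U\wedge U+2i\nu+2\tilde U\wedge Z\,\Xi .
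\end{equation}
Taking traces against $1$, $\gamma_\mu$ and $\gamma_{\mu\nu}$, we obtain
\begin{equation}\label{EiE}
\cE i\cE^{-1}=\Delta^{-1}\big({-\sigma_\mu}\gamma^\mu+\tfrac12\nu_{\mu\rho}\gamma^{\mu\rho}\big).
\end{equation}

\section{Constraints on Half-Supersymmetric Solutions}

The spaces $W$ form a $\cD$-parallel bundle. So if a quaternion-valued function $u$ satisfies $Wu\subset W$, then
\begin{equation}\label{par}
\cD_\mu(\ep u)-(\cD_\mu\ep)u=\ep\,D_\mu u+\tfrac12\gamma_\mu\ep\,[u,P]\in W\qquad\text{for all }\ep\in W,
\end{equation}
where $Du=du-[B,u]$.

\subsection{Solutions with $W=\ep\bH$}

Here \eqref{par} holds for all $u$. No quaternionic line is invariant under all the $\gamma_\mu$, so $P=0$. Applying \eqref{gaug} to $\ep$ and to $\ep u$ gives $[u,\Pi^I]=0$ for all $u$. Hence $\Pi^I=0$ and $P_I=0$.

Next apply \eqref{hyp} to $\ep u$. Since $\bH\otimes\bH^{\rm op}\cong{\rm End}_\bR\bH$, each real component $(t_\mu,t_5)$ of $(D_\mu q,k)$ separately satisfies $(t_\mu\gamma^\mu-t_5)\ep=0$. Such a vector is null and orthogonal to $(K,f)$, and so is proportional to it. Therefore
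\begin{equation}\label{classi}
P_I=0,\qquad D_\mu q=K_\mu w,\qquad k=fw
\end{equation}
for some $w$. Conversely, if one Killing spinor obeys \eqref{classi}, then $\cF=0$ by \eqref{qk}. In a frame with $B=0$, the spinor $\ep u$ solves \eqref{grav}--\eqref{hyp} for every constant $u$, by \eqref{fierz}.

\subsection{Solutions with $W=\cE\bC^2$}

Write $P_I=p_I\cJ+P_I^\perp$ with $P_I^\perp$ orthogonal to $\cJ=i$, and put $p=X^Ip_I$. Applying \eqref{gaug} to $\ep$ and to $\ep i$ shows that $\Pi^I$ commutes with $i$. Thus
\begin{equation}\label{align}
P_I^\perp=X_IP^\perp,\qquad \Pi^I=i\pi^I,\qquad \pi^I=pX^I-\tfrac32Q^{IJ}p_J .
\end{equation}
By \eqref{EiE}, the gaugino equation is now equivalent to
\begin{equation}\label{gsol}
DX^I=2\pi^I\sigma/\Delta,\qquad G^I=2\pi^I\nu/\Delta .
\end{equation}
The first of these may be written $DX_I=2(p_I-pX_I)\sigma/\Delta$.

Multiplying \eqref{hyp} by $\bar\cE$, with $\ep=\cE v$, gives
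\begin{equation}
U^\mu v\,D_\mu q-hv\,k+\Xi v\,(\bar Z^\mu D_\mu q-\bar\Omega k)=0\qquad\text{for all }v\in\bC^2 .
\end{equation}
Comparing $v$ with $iv$ separates this into $U^\mu D_\mu q=hk$ and $\bar Z^\mu D_\mu q=\bar\Omega k$. By Section 3.2 the $6\times6$ matrix $(\cK_\mu,Y)/\sqrt\Delta$ is a Lorentz transformation. So the vectors $(Z_\mu,\Omega)$ and $(\bar Z_\mu,\bar\Omega)$ are null, have non-zero inner product, and span the orthogonal complement of the four components of $(U_\mu,h)$. The hyperino equation is therefore equivalent to
\begin{equation}\label{hsol}
Dq=\bar Zw,\qquad k=\bar\Omega w
\end{equation}
for some $w$.

Finally take $u=\cJ$ in \eqref{par}. Both $D_\mu\cJ$ and $[\cJ,P]$ lie in $\bC j$, so the component along $Wj$ is
\begin{equation}
v\,D_\mu\cJ+\frac1{2\Delta}\big(\Omega\bar Z_\mu-\tilde hU_\mu\big)v\,[\cJ,P]=0\qquad\text{for all }v\in\bC^2 .
\end{equation}
If $[\cJ,P]=0$, then $D\cJ=0$. If not, each $\tilde hU_\mu$ is a multiple of the identity. So is $\tilde hh$, and $h$ and the $U_\mu$ span $\bR^{1,3}$. Hence $\tilde hx$ is a multiple of the identity for every Hermitian $x$, which forces $h=0$. Two cases remain:
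\begin{equation}\label{cases}
[\cJ,P]=0\ \text{ and }\ D\cJ=0,\qquad\text{or}\qquad[\cJ,P]\neq0\ \text{ and }\ h=0 .
\end{equation}

\section{Solutions with $[\cJ,P]=0$}

In this case $P_I=ip_I$ by \eqref{align}, and $B=i\beta$ for a real one-form $\beta$. The Killing spinors form a complex vector space, and we take a basis of it as the columns of $\cE$.

If $\ep$ and $\eta$ are Killing spinors, then so is the Lie derivative of $\eta$ along the Killing vector of $\ep$. Appendix B shows that it equals
\begin{equation}\label{lie}
\mathbb L_\ep\eta=8\cH(f-\ep\bar\ep)\eta+2f\eta P-\ep\,(\bar\ep\eta\,P+P\,\bar\ep\eta).
\end{equation}
Write $\cH=\cE\Theta\bar\cE$, so that $\Theta$ is anti-Hermitian. Let $\ep=\cE u$ and $\eta=\cE v$ with constant $u,v\in\bC^2$, and put $s=uu^\dagger$. Then $f-sY=\tilde Y\tilde s$ and $f-sh=\tilde h\tilde s$, whence
\begin{equation}
\mathbb L_\ep\eta=\cE\,\big(2ip\tilde h-8\Delta\Theta\big)\,\tilde sv .
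\end{equation}
The vectors $\tilde sv$ span $\bC^2$, so the matrix in brackets is complex and constant. It is anti-Hermitian, and so equals $2i\tilde m$ for a constant $m\in\bR^{1,3}$. This determines the graviphoton:
\begin{equation}\label{theta}
\Theta=\tfrac i4\tilde\theta,\qquad\theta=\frac{ph-m}{\Delta}.
\end{equation}

In Appendix B we show that the gravitino equation now takes the form
\begin{align}
dh&=2[U,\theta,h]-2\sigma\theta,\label{dh}\\
d\Omega&=2i\Omega(\beta+\theta\cdot U)+i(p-2\theta\cdot h)Z,\label{dO}\\
dU&=hH+\Delta^{-1}\big([m,U,U]+2p\,\sigma\wedge U\big)-2\big(\theta+ph/\Delta\big)\nu,\label{dU}\\
dZ&=\Omega H+2i(\beta+\theta\cdot U)\wedge Z,\label{dZ}
\end{align}
while \eqref{theta} becomes
\begin{equation}\label{H}
\Delta H=-\theta\cdot[h,U,U]+2(\theta\cdot h)\nu-2\sigma\wedge(\theta\cdot U).
\end{equation}
These equations are sufficient as well as necessary. The first two give $d(h\cdot h)=-4(\theta\cdot h)\sigma$ and $d|\Omega|^2=2(p-2\theta\cdot h)\sigma$, so
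\begin{equation}\label{dD}
d\Delta=2p\sigma .
\end{equation}

To integrate the system, give $\bR^{1,3}$ the bracket $\{x,y\}=2[m,x,y]$. The Jacobi identity holds for $m\neq0$ because its failure would define a four-form annihilated by $m$. The Lorentz metric is invariant and $m$ is central. Let $\cG_m$ be the corresponding Lie group. Its Maurer--Cartan forms $\Lambda=dg\,g^{-1}$ and $\lambda=g^{-1}dg$ obey
\begin{equation}\label{MC}
d\Lambda=[m,\Lambda,\Lambda],\qquad d\lambda=-[m,\lambda,\lambda],
\end{equation}
and $m\cdot\Lambda=m\cdot\lambda$ is closed.

\subsection{Solutions with $\Omega\neq0$}

Equations \eqref{dO} and \eqref{dZ} give $d(Z/\Omega)=H$. As $H$ is real, there is a function $r$ such that
\begin{equation}\label{ar}
Z=\Omega(a-i\,dr),\qquad a=\frac{h\cdot U}{|\Omega|^2},\qquad\sigma=|\Omega|^2dr,\qquad H=da .
\end{equation}
Then $\nu=\sigma\wedge a$, so \eqref{gsol} gives $G^I=DX^I\wedge a$ and $F^I=D(X^Ia)$. The connection $A^I-X^Ia$ is therefore flat, even if the gauge group is non-abelian. We choose the gauge
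\begin{equation}
A^I=X^Ia .
\end{equation}
In this gauge $DX^I=dX^I$, and \eqref{gsol}, \eqref{dD} and \eqref{hsol} become
\begin{equation}\label{flow}
d(\Delta X_I)=2p_I\sigma,\qquad dq=\cJ k\,dr .
\end{equation}
Since $\cJ$ commutes with the $P_I$, the condition $D\cJ=0$ says that $\cJ$ is $\omega$-parallel along the curve $q(r)$.

Now define $\Lambda$ by $U=\Delta\Lambda+ha$, so that $a=h\cdot\Lambda$. Equation \eqref{dh} reads
\begin{equation}\label{dh2}
dh=2[m,\Lambda,h]-2\sigma\theta .
\end{equation}
Using \eqref{dD}, \eqref{ar} and \eqref{dh2}, the two sides of \eqref{dU} are $\Delta\,d\Lambda$ and $\Delta[m,\Lambda,\Lambda]$ respectively, plus the common terms
\begin{equation}
2p\,\sigma\wedge\Lambda+2[m,\Lambda,h]\wedge a-2\theta\,\sigma\wedge a+hH .
\end{equation}
So \eqref{dU} is the first equation in \eqref{MC}, and $\Lambda=dg\,g^{-1}$ for a map $g$ into $\cG_m$.

Put $h=\Ad_gh_0$. Then \eqref{dh2} and \eqref{dD} combine into $d(\Delta h_0)=2m\sigma$. Thus $\Delta$, $h_0$ and $|\Omega|$ depend only on $r$, and we may define $\rho$ by $d\rho=2\sigma$. It follows that
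\begin{equation}\label{hsoln}
\Delta h_0=m\rho+n,\qquad\Delta^2|\Omega|^2=\Delta^3+(m\rho+n)\cdot(m\rho+n)\equiv S
\end{equation}
for a constant $n\in\bR^{1,3}$. The components of $U$ and $Z$ span the cotangent space, so $(g,\rho)$ are local co-ordinates. The metric \eqref{metric} becomes
\begin{equation}\label{metii}
ds^2=\Delta\,\lambda\cdot\lambda+a^2-\frac{\Delta}{4S}\,d\rho^2,\qquad a=\frac{(m\rho+n)\cdot\lambda}{\Delta}.
\end{equation}

Conversely, take a solution of \eqref{flow} with $\Delta>0$, $S>0$, $\cJ$ parallel and $P_I=p_I\cJ$. In a parallel $SU(2)$ frame with $\cJ=i$ we have $\beta=-\frac32pa$. Define $h$, $U$ and $Z$ by the formulae above, with $\Omega=|\Omega|e^{i\psi}$. Contracting \eqref{flow} with $X^I$ gives \eqref{dD}, and $H=X_IF^I=da$. Reversing the steps above then gives \eqref{gsol}, \eqref{hsol}, \eqref{dh} and \eqref{dU}. After division by $\Omega$, the real part of \eqref{dO} follows from \eqref{dD}, and the imaginary part is
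\begin{equation}
d\psi=-3pa+2\Delta\,\theta\cdot\Lambda+pa=-2m\cdot\lambda .
\end{equation}
This can be solved for $\psi$, and \eqref{dZ} then follows from $H=da$. Finally, \eqref{H} reduces to $H=m\cdot[h,\Lambda,\Lambda]-2\sigma\wedge(\theta\cdot\Lambda)$. By \eqref{MC} and \eqref{dh2}, the right-hand side is $d(h\cdot\Lambda)=da$. So there are no further conditions.

\subsection{Solutions with $\Omega=0$}

Here $\sigma=h\cdot U=0$. By \eqref{dD} we can rescale $\cE$ by a constant to set $\Delta=1$, so that $h\cdot h=-1$. Equations \eqref{dh} and \eqref{dO} become
\begin{equation}\label{dh3}
dh=2[m,U,h],\qquad m\cdot h=-\tfrac32p ,
\end{equation}
so $p$ is constant. Equations \eqref{gsol} and \eqref{hsol} give
\begin{equation}
DX^I=0,\qquad F^I=X^IH+2\pi^I\nu,\qquad k=0,\qquad Dq=\bar Zw .
\end{equation}
The Bianchi identity then implies $dH=0$. By \eqref{dZ} the distribution $Z=0$ is integrable, and $|Z|^2$ descends to a metric on the two-dimensional leaf space $\Sigma$, with area form $\nu$.

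Choose a one-form $b$ on $\Sigma$ and a one-form $a$ on spacetime with
\begin{equation}\label{ab}
db=2\nu,\qquad da=H-4p\nu ,
\end{equation}
and set $\Lambda=U-ha-mb$. Then $dh=2[m,\Lambda,h]$, and \eqref{dU} becomes
\begin{equation}
d\Lambda=[m,\Lambda,\Lambda]+h(H-4p\nu-da)+m(2\nu-db)=[m,\Lambda,\Lambda].
\end{equation}
So $\Lambda=dg\,g^{-1}$ and $h=\Ad_gn$, where $n$ is constant, $n\cdot n=-1$ and $m\cdot n=-\frac32p$. With $\hat\lambda=\lambda+mb$ we have $U=\Ad_g(\hat\lambda+na)$, and $h\cdot U=0$ gives $a=n\cdot\hat\lambda$. Since $U$ and $Z$ provide a coframe, spacetime is locally $(\cG_m/e^{\bR n})\times\Sigma$, with
\begin{equation}\label{metiii}
ds^2=\hat\lambda\cdot\hat\lambda+a^2-ds^2(\Sigma).
\end{equation}

Let $\hat A^I=A^I-X^Ia$. As $k=0$, the covariant derivatives of $X^I$, $q$ and $\cJ$ are the same for $\hat A^I$ as for $A^I$. The curvature is
\begin{equation}\label{Fhat}
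\hat F^I=(4pX^I+2\pi^I)\nu=3\big(2pX^I-Q^{IJ}p_J\big)\nu .
\end{equation}
This curvature and these derivatives have no components along the leaves. So, in a suitable gauge, $\hat A^I$, $X^I$, $q$ and $\cJ$ are fields on $\Sigma$.

It remains to impose \eqref{dZ}. Writing $i\hat\beta=\omega-\frac32\hat A^IP_I$, it reads
\begin{equation}\label{dZ3}
dZ=2i\big(\hat\beta-m\cdot\lambda-(m\cdot m)b\big)\wedge Z .
\end{equation}
A unitary coframe $\hat Z$ on $\Sigma$ obeys $d\hat Z=i\varpi\wedge\hat Z$ and $d\varpi=\kappa\nu$, where $\kappa$ is the Gauss curvature. Hence \eqref{dZ3} has a solution $Z=e^{i\psi}\hat Z$ exactly when $\kappa\nu=2d\hat\beta-4(m\cdot m)\nu$. Now \eqref{qk} gives $d\hat\beta=\frac32|w|^2\nu-\frac32p_I\hat F^I$. The condition is therefore
\begin{equation}\label{gauss}
\kappa=3|w|^2+9Q^{IJ}p_Ip_J-18p^2-4m\cdot m .
\end{equation}

Conversely, given such data on $\Sigma$, define $h$, $U$, $Z$, $a$ and $A^I$ by these formulae. Contracting \eqref{Fhat} with $X_I$ gives $H=da+4p\nu$, and then \eqref{dh}--\eqref{dZ} follow by reversing the steps above. Also $da=m\cdot[n,\lambda,\lambda]-3p\nu$, so $H=m\cdot[h,U,U]+p\nu$. This is \eqref{H}.

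\section{Solutions with $[\cJ,P]\neq0$}

By \eqref{cases} we have $h=0$, and we rescale the basis $\cE$ to set $\Omega=1$. Then $\Delta=1$, $Z=-i\sigma$ and $\nu=0$, and $\sigma$ is a unit spacelike one-form. By \eqref{EiE},
\begin{equation}\label{proj}
W=\{\ep:\ \sigma_\mu\gamma^\mu\ep+\ep\cJ=0\}.
\end{equation}
All Killing spinors have $f=0$, and their vectors $K$ span the kernel of $\sigma$. So \eqref{bil} gives $H=0$. Since $G^I=0$ by \eqref{gsol}, we may set $A^I=0$. The scalars obey
\begin{equation}\label{jflow}
dX^I=2\pi^I\sigma,\qquad dq=\cJ k\,\sigma .
\end{equation}
Thus $\cF=0$, and we pass to an $SU(2)$ frame with $B=0$, in which $\cJ$ varies. The gravitino equation is $\nabla_\mu\ep=-\frac12\gamma_\mu\ep P$.

Differentiating \eqref{proj}, we see that $W$ is $\cD$-parallel exactly when
\begin{equation}
\big(\nabla_\mu\sigma_\nu+p(g_{\mu\nu}+\sigma_\mu\sigma_\nu)\big)\gamma^\nu\ep+\ep\big(\partial_\mu\cJ-\sigma_\mu P^\perp\big)=0
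\end{equation}
for all $\ep\in W$. The last bracket anticommutes with $\cJ$, so comparing $\ep$ with $\ep\cJ$ shows that both brackets vanish. Hence $\sigma=dr$, the scalars and $\cJ$ depend only on $r$, and
\begin{equation}\label{warp}
ds^2=e^{2\phi(r)}ds_4^2-dr^2,\qquad\phi'=p,\qquad\cJ'=P^\perp ,
\end{equation}
where $ds_4^2$ is independent of $r$.

From \eqref{qk} and \eqref{jflow}, $P'=2\pi^IP_I-|k|^2\cJ$. By \eqref{align} and $X_I\pi^I=0$, this equals $\tau\cJ$ for a real function $\tau$. It follows that
\begin{equation}\label{pprime}
p'=\tau+|P^\perp|^2,\qquad|P^\perp|'=-p\,|P^\perp| .
\end{equation}
We can therefore normalize $e^{-\phi}=|P^\perp|$.

The last condition is that $\cD$ be flat on $W$. As $W$ spans $\bH^2$ over $\bH$, this is the matrix equation
\begin{equation}
[\nabla_\mu,\nabla_\nu]=\tfrac12|P|^2\gamma_{\mu\nu}+\tfrac12\tau(\sigma_\mu\gamma_\nu-\sigma_\nu\gamma_\mu)\sigma_\rho\gamma^\rho .
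\end{equation}
Recall that $[\nabla_\mu,\nabla_\nu]=\frac12\gamma_{\mu\nu}$ on anti-de Sitter space of unit radius. For the metric \eqref{warp}, the mixed components give $\phi''+\phi'^2=|P|^2+\tau$, which holds by \eqref{pprime}. Since $|P|^2-\phi'^2=e^{-2\phi}$, the tangential components say that $ds_4^2$ is locally $AdS_4$ of unit radius.

Conversely, \eqref{align}, \eqref{jflow} and \eqref{warp} with this $ds_4^2$ make \eqref{proj} a flat parallel bundle of rank four. Its sections satisfy \eqref{gaug} and \eqref{hyp} by substitution.

\section{Summary of Results}

Consider $N=2$, $D=5$ supergravity with arbitrary vector multiplets, hypermultiplets and gauging. We have shown that a solution with at least four Killing spinors is, near each point of a dense open set, either maximally supersymmetric or in one of the four classes below. Conversely, every member of these classes has at least four Killing spinors. In classes (ii)--(iv) the conditions listed imply all the field equations (Appendix A).

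As before, $P=X^IP_I$ and $k=X^Ik_I$. For a unit imaginary quaternion $\cJ$ we write $P_I=p_I\cJ+P_I^\perp$ and $p=X^Ip_I$. For $m\in\bR^{1,3}$, the one-forms $\lambda^{\mathsf a}$ satisfy
\begin{equation}
d\lambda^{\mathsf a}=\varepsilon^{\mathsf a}{}_{\mathsf{bcd}}\,m^{\mathsf b}\lambda^{\mathsf c}\wedge\lambda^{\mathsf d}.
\end{equation}
They are left-invariant forms on a group $\cG_m$. This is locally $\bR^4$, $\bR\times SU(2)$, $SL(2,\bR)\times\bR$ or the Nappi--Witten group, when $m$ is zero, timelike, spacelike or null respectively.

\begin{itemize}
\item[(i)] \emph{Solutions of ungauged type.} There is a Killing spinor whose bilinears satisfy
\begin{equation}
P_I=0,\qquad D_\mu q=K_\mu w,\qquad k=fw
\end{equation}
for some $w$. These are the solutions of \cite{BO} subject to this restriction, and the remaining field equations are the ones given there. Since $B$ is flat, equations (3.30) and (3.58) of \cite{BO} show that the base is hyper-K\"ahler if $f\neq0$, and flat three-space if $f=0$.

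\item[(ii)] \emph{Flows.} For arbitrary constant $m,n\in\bR^{1,3}$,
\begin{equation}\label{final2}
\begin{gathered}
ds^2=\Delta\,\lambda\cdot\lambda+a^2-\frac{\Delta}{4S}\,d\rho^2,\qquad A^I=X^Ia,\\
a=\frac{(m\rho+n)\cdot\lambda}{\Delta},\qquad S=\Delta^3+(m\rho+n)\cdot(m\rho+n).
\end{gathered}
\end{equation}
Here $\Delta$ and $S$ are positive, and $\Delta$ and the scalars are functions of $\rho$ with
\begin{equation}\label{final2b}
\frac{d}{d\rho}(\Delta X_I)=p_I,\qquad\frac{dq}{d\rho}=\frac{\Delta^2}{2S}\,\cJ k .
\end{equation}
The quaternion $\cJ$ is parallel along $q(\rho)$, and $P_I^\perp=0$. It is enough to impose $P_I^\perp=0$ at one value of $\rho$.

\item[(iii)] \emph{Fibrations over a surface.} Let $\Sigma$ be a surface with orthonormal coframe ${\bf e}^1,{\bf e}^2$, area form $\nu={\bf e}^1\wedge{\bf e}^2$ and Gauss curvature $\kappa$. It carries fields $\hat A^I$, $X^I$, $q$, $\cJ$ with
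\begin{equation}
\hat DX^I=0,\qquad\hat D\cJ=0,\qquad P_I^\perp=0,\qquad k=0,
\end{equation}
so that $p$ is constant. These solve the vortex equations
\begin{equation}\label{final3b}
\begin{gathered}
\hat D_2q=-\cJ\hat D_1q,\qquad\hat F^I=3\big(2pX^I-Q^{IJ}p_J\big)\nu,\\
\kappa=3|\hat D_1q|^2+9Q^{IJ}p_Ip_J-18p^2-4m\cdot m .
\end{gathered}
\end{equation}
The constant vectors obey $n\cdot n=-1$ and $m\cdot n=-\frac32p$. With $db=2\nu$ and $\hat\lambda=\lambda+mb$, the solution on $(\cG_m/e^{\bR n})\times\Sigma$ is
\begin{equation}\label{final3}
ds^2=\hat\lambda\cdot\hat\lambda+(n\cdot\hat\lambda)^2-ds^2(\Sigma),\qquad A^I=X^I\,n\cdot\hat\lambda+\hat A^I ,
\end{equation}
where $\lambda$ is pulled back by any local section.

\item[(iv)] \emph{Curved domain walls.} The gauge fields vanish and
\begin{equation}
ds^2=|P^\perp|^{-2}ds^2(AdS_4)-dr^2 ,
\end{equation}
with $AdS_4$ of unit radius. In an $SU(2)$ frame parallel along $q(r)$,
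\begin{equation}\label{final4}
X_I'=2(p_I-pX_I),\qquad q'=\cJ k,\qquad\cJ'=P^\perp .
\end{equation}
In addition $P_I^\perp=X_IP^\perp$ and $P^\perp\neq0$. It is enough to impose this at one value of $r$.
\end{itemize}

\subsection{Interpretation of Solutions}

We first pick out the solutions with a basis of Killing spinors that are null everywhere, which is the case analysed in \cite{GGS}. These include all of class (iv), and the members of class (i) with $f=0$.

In classes (ii) and (iii) the spinor $\cE u$ has $f=2\tilde s\cdot h$, where $s=uu^\dagger$ is null. So a null basis exists exactly when the span $\mathfrak h$ of the values of $h$ is orthogonal to two independent null vectors. In that case $\mathfrak h$ is spacelike, of dimension at most two. It is an ideal because $h=\Ad_gh_0$, so it commutes with its orthogonal complement. The three-form $x\cdot\{y,z\}$ vanishes on $\mathfrak h$ for dimensional reasons, so $\mathfrak h$ is central. The centre is $\bR m$ when $m\neq0$. Hence a null basis exists if and only if
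\begin{equation}
m=\mu e,\qquad n=ce,\qquad e\cdot e=-1
\end{equation}
for constants $\mu$ and $c$. In class (ii) this gives
\begin{equation}\label{null2}
\begin{gathered}
ds^2=\Delta\,ds_3^2-\frac S{\Delta^2}\,dx^2-\frac{\Delta}{4S}\,d\rho^2,\qquad A^I=\frac{\mu\rho+c}{\Delta}\,X^Idx,\\
S=\Delta^3-(\mu\rho+c)^2,
\end{gathered}
\end{equation}
where $ds_3^2$ is $AdS_3$ of radius $1/|\mu|$, or flat space if $\mu=0$. In class (iii) it gives the product of $\Sigma$ with $AdS_3$ of radius $2/(3|p|)$, or with flat space if $p=0$, and
\begin{equation}\label{null3}
\kappa=3|\hat D_1q|^2+9\big(Q^{IJ}p_Ip_J-p^2\big),\qquad F^I=3\big(pX^I-Q^{IJ}p_J\big)\nu .
\end{equation}
If $h\neq0$, some linear combinations of the null Killing spinors are timelike. Every Killing spinor is null only for the flat walls $m=n=0$, the curved walls, and class (i) with $f=0$.

In the theory of \cite{GS,GGS} the moment maps $P_I=i\chi V_I$ are constant and not all zero. Class (i) is then empty. Class (iv) requires $X_I\propto V_I$, and so contains only $AdS_5$. In class (iii) the scalars and $\kappa$ are constant. In class (ii),
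\begin{equation}
\Delta X_I=\chi V_I\rho+c_I
\end{equation}
for constants $c_I$, which fixes $\Delta$ and $X^I$ algebraically for any $C_{IJK}$. The ten classes of \cite{GS,GGS} are therefore all contained in \eqref{final2} and \eqref{final3}. In the notation of \cite{GGS}, the first class there is \eqref{null2} with $\mu=1$, $c=0$, $\Delta=\sqrt2f$ and $\rho=\sqrt2f\lambda^1_-$. The second has $\mu=0$ and $c\neq0$, the third has $\mu=c=0$, and the fourth is \eqref{null3}.

With hypermultiplets, class (ii) contains the flat walls of \cite{CDKV} at $m=n=0$. Static spherical solutions, as studied in \cite{CCZ,CLP}, arise for timelike $m$ and $n=0$, and \eqref{null2} is the local form of spindle solutions such as \cite{AGRR}. Class (iv) consists of walls of the kind studied in \cite{CDL,BC}. Equations \eqref{final2b} involve $m$ and $n$ only through their inner products, so one solution of them can give several different spacetimes. For instance, any flat wall also solves them with $m$ null and $n$ parallel to $m$.

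The flow can sometimes be integrated further. Suppose that there are no vector multiplets, and let $q(r)$, $\phi(r)$ describe any flat wall, so that $q'=\cJ k$ and $\phi'=p$. For $m=0$, equations \eqref{dD} and \eqref{hsoln} give $dS/dr=6pS$. So for every $n\in\bR^{1,3}$ the same $q(r)$ supports the solution
\begin{equation}
\begin{gathered}
ds^2=\Delta\,dx\cdot dx+\frac{(n\cdot dx)^2}{\Delta^2}-\frac{e^{6\phi}}{\Delta^3}\,dr^2,\qquad A^I=\frac{X^I}{\Delta}\,n\cdot dx,\\
\Delta^3=e^{6\phi}-n\cdot n>0 .
\end{gathered}
\end{equation}

\appendix

\section{Integrability Conditions}

\subsection{The Field Equations}

Let $E_{\mu\nu}$, $E_{I\mu}$, $E_x$ and $E_X$ be the Einstein, gauge, vector multiplet scalar and hyperscalar equations. We use the Killing spinor identities, equations (3.17)--(3.19) of \cite{Bel} with no tensor multiplets. In the notation of that paper, they state that when the $F^I$ are the curvatures of potentials, every Killing spinor satisfies
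\begin{equation}
\begin{gathered}
\big(E_{\mu\nu}\gamma^\nu+\tfrac{\sqrt3}2h^IE_{I\mu}\big)\ep=0,\qquad\big(E_x-h^I_xE_{I\mu}\gamma^\mu\big)\ep=0,\\
f_{iA}{}^XE_X\ep^i=0 .
\end{gathered}
\end{equation}
Here $h^I=X^I$, $h^I_x=-\sqrt3\,\partial_xX^I$, and $f_{iA}{}^X$ is the inverse hyperscalar vielbein. The last identity gives $E_X=0$. The first two operators commute with right multiplication by $\bH$. If $W$ is not a quaternionic line, they therefore vanish identically. As $1,\gamma_\mu$ are independent and $h^I,h^I_x$ form a basis, all the field equations hold.

\subsection{Propagation of the Constraints}

Consider the flows \eqref{final2b} and \eqref{final4} without their algebraic constraints. Both have $q'=\zeta\cJ k$ for a real function $\zeta$, and we use a parallel $SU(2)$ frame. The coefficient of $A^J$ in the second relation of \eqref{qk}, contracted with $X^J$, is
\begin{equation}
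\Im(k_I\bar k)=3P\times P_I-c_I{}^KP_K,\qquad c_I{}^K=X^Jc_{JI}{}^K ,
\end{equation}
where $\times$ is the cross product on $\Im\bH$. Along the flow, the same relation gives $P_I'=-\zeta\Im(k_I\bar k\cJ)$. With $T_I=\cJ\times P_I$ and $T=X^IT_I$, we find
\begin{equation}\label{Tprime}
\cJ\times P_I'=-3\zeta(pT_I-p_IT)+\zeta\,c_I{}^KT_K\times\cJ .
\end{equation}
In class (ii) $\cJ'=0$, so this is a homogeneous linear equation for $T_I$. Hence $P_I^\perp=0$ is preserved.

In class (iv) we have $\zeta=1$ and $\cJ'\times P_I=-p_IT+T\times T_I$. Put $R_I=T_I-X_IT$, and let $O(R)$ denote terms linear in the $R_J$ with smooth coefficients. Gauge invariance of $C_{IJK}$ gives $c_I{}^KX_K=0$, so
\begin{equation}
T_I'=(2p_I-3pX_I)T+O(R)=(X_I'-pX_I)T+O(R).
\end{equation}
Contracting with $X^I$ gives $T'=-pT+O(R)$, and therefore $R_I'=O(R)$. So $R_I=0$ is preserved, and so is $T\neq0$.

\section{The Linear System}

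\subsection{The Lie Derivative}

Let $\ep$ be a Killing spinor, and choose the gauge $\iota_KA^I=fX^I$. By \eqref{bil}, $K$ preserves the metric, $A^I$, $X^I$ and $q$. Hence
\begin{equation}\label{kos}
\mathbb L_\ep\eta=\nabla_K\eta+\tfrac14\nabla_\mu K_\nu\gamma^{\mu\nu}\eta
\end{equation}
maps Killing spinors to Killing spinors. In this gauge $\iota_KB=-\frac32fP$, so \eqref{grav} gives
\begin{equation}\label{nablaK}
\nabla_K\eta=K^\mu(\gamma_\mu\cH-3\cH\gamma_\mu)\eta-\tfrac12K^\mu\gamma_\mu\eta P+\tfrac32f\eta P .
\end{equation}
From $[\gamma_\nu,\cH]=\frac14H_{\nu\rho}\gamma^\rho$ we have
\begin{equation}\label{gHg}
\gamma_\mu\cH\gamma_\nu-\gamma_\nu\cH\gamma_\mu=\gamma_{\mu\nu}\cH+\cH\gamma_{\mu\nu}+\tfrac12H_{\mu\nu}.
\end{equation}
Using this and \eqref{grav},
\begin{equation}
\nabla_\mu K_\nu=\tfrac32fH_{\mu\nu}+\Tr\big(\gamma_{\mu\nu}(2\cH\ep\bar\ep+2\ep\bar\ep\cH+\ep P\bar\ep)\big).
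\end{equation}
The inner bracket is a combination $M$ of the $\gamma_{\mu\nu}$, for which $\gamma^{\mu\nu}\Tr(\gamma_{\mu\nu}M)=-4M$. With \eqref{fierz} this gives
\begin{equation}
\tfrac14\nabla_\mu K_\nu\gamma^{\mu\nu}=4f\cH-K^\mu(\cH\gamma_\mu+\gamma_\mu\cH)-\ep P\bar\ep .
\end{equation}
Adding \eqref{nablaK} and substituting $K^\mu\gamma_\mu=2\ep\bar\ep-f$ yields \eqref{lie}, which is gauge covariant.

\subsection{The Gravitino Equation}

Let $P=ip$, $B=i\beta$ and $\gamma=\gamma_\mu dx^\mu$. The gravitino equation and its conjugate are
\begin{equation}\label{nablaE}
\begin{aligned}
\nabla\cE&=-\beta\,\cE i+(\gamma\cH-3\cH\gamma)\cE-\tfrac p2\gamma\cE i,\\
\nabla\bar\cE&=i\beta\,\bar\cE+\bar\cE(3\gamma\cH-\cH\gamma)+\tfrac p2\,i\bar\cE\gamma .
\end{aligned}
\end{equation}
Put $M=\bar\cE\,\gamma\wedge\gamma\,\cE$. Using \eqref{gHg} and $\cH=\frac14\cE i\tilde\theta\bar\cE$, we obtain
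\begin{align}
dY&=\beta[i,Y]+\cK i\tilde\theta Y-Yi\tilde\theta\cK+\tfrac p2[i,\cK],\label{dY}\\
d\cK&=\beta\wedge[i,\cK]+HY+\cK\wedge i\tilde\theta\cK+\tfrac p2(iM+Mi).\label{dK}
\end{align}
Here $[i,Y]=2i\Omega\Xi$ and $[i,\cK]=2iZ\Xi$. The rules of Section 3.2 give
\begin{align}
\cK i\tilde\theta Y-Yi\tilde\theta\cK&=2[U,\theta,h]-2\sigma\theta+2i\big(\Omega\,\theta\cdot U-Z\,\theta\cdot h\big)\Xi,\\
\cK\wedge i\tilde\theta\cK&=-[\theta,U,U]-2\nu\theta+2i(\theta\cdot U)\wedge Z\,\Xi .
\end{align}
By \eqref{KK}, the complex part of $M=Y\tilde\cK\wedge\cK/\Delta$ is
\begin{equation}
M_\bC=\Delta^{-1}\big(h\tilde U\wedge U+2i\nu h+2U\wedge\Omega\bar Z\big).
\end{equation}
Equations \eqref{triple} and \eqref{metric} then give
\begin{equation}
\tfrac12(iM+Mi)=iM_\bC=\Delta^{-1}\big([h,U,U]-2\nu h+2\sigma\wedge U\big).
\end{equation}
The complex parts and the $\Xi$ parts of \eqref{dY} and \eqref{dK} are \eqref{dh}--\eqref{dZ}. Also $H=-2\Tr(\gamma\wedge\gamma\,\cH)=-\theta\cdot(iM_\bC)$, which is \eqref{H}.

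For the converse, suppose that $h,\Omega,U,Z$ satisfy \eqref{metric} and \eqref{dh}--\eqref{H}, with $\Delta>0$ and a non-degenerate metric. The matrices $Y^{-1}\cK_\mu$ obey the Clifford algebra and are self-adjoint with respect to $Y$. So, for a suitable choice of space and time orientation, $Y$ and $\cK$ are the bilinears of some $\cE$. Equation \eqref{H} says that $\cH=\frac14\cE i\tilde\theta\bar\cE$.

Define an $\bH$-linear connection $\nabla'$ on spinors by requiring the first line of \eqref{nablaE} to hold with $\nabla'$ in place of $\nabla$. Equation \eqref{dY} says that $\nabla'$ preserves the spinor inner product. It is therefore an $Sp(1,1)\cong Spin_0(4,1)$ connection, and comes from a metric connection on the tangent bundle. Equation \eqref{dK} says that this connection has no torsion. Hence $\nabla'=\nabla$, and the spinors $\cE v$ with constant $v\in\bC^2$ solve \eqref{grav}.

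\end{document}
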